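\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Assh}{\operatorname{Assh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\title[Sections with Support and the Structure of \(S_2\)-Sheaves]
{Sections with Support and the Structure of \(S_2\)-Sheaves}
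\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Xie's theorem that a coherent \(S_2\)-sheaf on
a Noetherian scheme splits canonically along the connected components in
codimension \(1\) of its support. The summand attached to a component is the
subsheaf of sections supported on it. That these subsheaves generate the sheaf
follows from one relation on a regular sequence of length two in one stalk.
Neither cohomology nor an extension theorem is used. The proof also shows that
the equidimensionality hypothesis in the indecomposability and uniqueness
assertions can be dropped. The graded version and the decompositions of the
canonical module and the \(S_2\)-ification follow.
\end{abstract}

\maketitle

\section{Introduction}

The link between depth and connectedness goes back to Hartshorne
\cite[Prop.~2.1]{hartshorne}, who showed that a local ring of depth at least
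\(2\) has connected punctured spectrum. For a complete equidimensional local
ring, Hochster and Huneke \cite[Thm.~3.6]{hochster} proved that the spectrum
is connected in codimension \(1\) exactly when the canonical module is
indecomposable, and exactly when the \(S_2\)-ification is local. Schenzel
\cite{schenzel} derived this from a study of ideal transforms, and
Sather-Wagstaff and Spiroff \cite{counting} matched the number of components
with the number of summands.

Xie \cite{xie} recently obtained these correspondences from two theorems about
arbitrary coherent \(S_2\)-sheaves. Our purpose is to prove those theorems
directly from the definition of depth by regular sequences. The first is a
criterion for indecomposability \cite[Thm.~1.1]{xie}. As in \cite{schenzel},
call a coherent sheaf \emph{indecomposable in codimension \(1\)} if its stalk
is indecomposable at each point of codimension at most \(1\) in its support.

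\begin{theorem}\label{criterion}
An indecomposable coherent \(S_2\)-sheaf \(\cF\neq0\) on a Noetherian scheme
has support connected in codimension \(1\). Conversely, a coherent
\(S_2\)-sheaf \(\cF\neq0\) with such a support is indecomposable, provided
that it is indecomposable in codimension \(1\).
\end{theorem}

The criterion is contained in the main result, the structure theorem
\cite[Thm.~1.2]{xie}. We prove it in the following slightly stronger form.

\begin{theorem}[Structure theorem]\label{structure}
Suppose that \(\cF\neq0\) is a coherent \(S_2\)-sheaf on a Noetherian scheme
\(X\). Denote by \(S_1,\dots,S_r\) the connected components in codimension
\(1\) of \(\Supp\cF\), and by \(\cF^{(i)}\subseteq\cF\) the subsheaf of
sections supported in \(S_i\).
\begin{enumerate}
\item[(a)] Each \(\cF^{(i)}\) is a coherent \(S_2\)-sheaf with support
\(S_i\), and
\[
\cF=\cF^{(1)}\oplus\cdots\oplus\cF^{(r)}.
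\]
This is the only decomposition of \(\cF\) into \(r\) subsheaves of which the
\(i\)-th is supported in \(S_i\).
\item[(b)] If \(\cF\) is indecomposable in codimension \(1\), then its direct
summands are exactly the partial sums \(\bigoplus_{i\in I}\cF^{(i)}\), for
\(I\subseteq\{1,\dots,r\}\). Hence the \(\cF^{(i)}\) are indecomposable, and
apart from their order they give the only decomposition of \(\cF\) into
indecomposable subsheaves.
\end{enumerate}
\end{theorem}

In \cite{xie}, the indecomposability and uniqueness in (b) are stated for
equidimensional support. The summands there are direct images from an open
set. They are shown to add up to \(\cF\) by the extension property
\(\cF\cong j_*(\cF|_U)\), which is in turn proved with local cohomology and
ideal transforms. Here the summands are subsheaves of \(\cF\) from the start,
so they are visibly coherent and canonical, and no section has to be extended.
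Two short lemmas remain: Lemma~\ref{splitting} gives the splitting, and
Lemma~\ref{summands} gives indecomposability and uniqueness together.

Both lemmas adapt earlier ideas. The computation in the first is of the kind
Hochster and Huneke use for rings \cite[proofs of (2.4) and (3.6)]{hochster},
and the second follows Schenzel's chain argument \cite[Prop.~2.1]{schenzel}.
Section~\ref{discussion} compares the proofs.

We also deduce Xie's graded theorems \cite[Thms.~3.3, 3.6]{xie} and the
decomposition of canonical modules and \(S_2\)-ifications
\cite[Thm.~1.3]{xie}; see Theorems~\ref{graded} and~\ref{canonical}. The
results of \cite[Section~4]{xie} on deficiency modules and lattice ideals are
not treated here.

\subsection{Notation}
All base rings are commutative and Noetherian. A module is identified with its
sheaf on the spectrum, and \(\fm_x\) is the maximal ideal of
\(\mathcal O_{X,x}\). For a coherent sheaf \(\cF\), the codimension of a point
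\(x\) in \(\Supp\cF\) equals \(\dim\cF_x\). We say that \(\cF\) is \(S_2\) if
\[
\depth\cF_x\ge\min\{2,\dim\cF_x\}\qquad\text{for all }x\in\Supp\cF,
\]
where \(\depth\cF_x\) is the greatest length of an \(\cF_x\)-regular sequence
in \(\fm_x\).

\section{Components in codimension one and sections with support}\label{setup}

This section recalls the definitions and their immediate consequences. Let
\(\cF\) be as in Theorem~\ref{structure}, and put
\[
S:=\Supp\cF,\qquad D:=\{x\in S:\dim\cF_x\le1\}.
\]
The generic points of the irreducible components of \(S\) belong to \(D\).

\subsection{Components in codimension one}
Two irreducible components of \(S\) are \emph{adjacent} if they share a point
of \(D\). Adjacency generates an equivalence relation, and the unions
\(S_1,\dots,S_r\) of its classes are the \emph{connected components in
codimension \(1\)} of \(S\). In particular, each point of \(D\) lies on exactly
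one \(S_i\). The space \(S\) is \emph{connected in codimension \(1\)} if
\(r=1\). An equivalent definition is that no closed subset of codimension at
least \(2\) has disconnected complement \cite[Prop.~1.1]{hartshorne}.

\subsection{Associated points}
A point \(x\) is \emph{associated} to a coherent sheaf if \(\fm_x\) kills a
nonzero element of the stalk at \(x\). Every nonzero coherent sheaf has such a
point. At an associated point of a subsheaf of \(\cF\) we have
\(\depth\cF_x=0\), and so \(\dim\cF_x=0\). Therefore
\begin{equation}\label{generic}
\text{a coherent subsheaf of \(\cF\) that vanishes at the generic points of
\(S\) is zero.}
\end{equation}

\subsection{Sections with support}
Over an affine open set, and likewise in each stalk, \(\cF^{(i)}\) consists of
the elements killed by some power of the ideal of \(S_i\). It is a coherent
subsheaf, and every endomorphism of \(\cF\) maps it into itself. It is zero
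outside \(S_i\) and equals \(\cF\) outside \(\bigcup_{j\ne i}S_j\). Hence
\begin{equation}\label{stalks}
\cF^{(i)}_x=\cF_x\quad\text{and}\quad\cF^{(j)}_x=0\ \ (j\ne i)
\qquad\text{for }x\in D\cap S_i.
\end{equation}

\section{Splitting and structure theorems}

\subsection{Coherent \(S_2\)-sheaves}
We keep the notation of Section~\ref{setup}.

\begin{lemma}\label{splitting}
We have \(\cF=\cF^{(1)}\oplus\cdots\oplus\cF^{(r)}\).
\end{lemma}

\begin{proof}
The subsheaf \(\cF^{(i)}\cap\sum_{j\ne i}\cF^{(j)}\) vanishes on \(D\) by
\eqref{stalks}, so it is zero by \eqref{generic}. Thus the sum is direct.

Suppose that \(\cF/\bigoplus_i\cF^{(i)}\) has an associated point \(x\). Put
\(N:=\bigoplus_i\cF^{(i)}_x\), and choose \(m\in\cF_x\setminus N\) with
\(\fm_xm\subseteq N\). By \eqref{stalks} we have \(x\notin D\), so there is an
\(\cF_x\)-regular sequence \(a,b\) in \(\fm_x\). Write
\[
am=\sum_iu_i,\qquad bm=\sum_iv_i,\qquad u_i,v_i\in\cF^{(i)}_x.
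\]
Comparing the components of \(abm\) gives
\[
bu_i=av_i\qquad\text{for all }i.
\]
Since \(b\) is a nonzerodivisor on \(\cF_x/a\cF_x\), we have \(u_i=am_i\) for
some \(m_i\in\cF_x\). Since \(a\) is a nonzerodivisor on \(\cF_x\), the
elements \(m_i\) and \(u_i\) have the same annihilator, so
\(m_i\in\cF^{(i)}_x\). Cancelling \(a\) from \(am=\sum_iam_i\) now gives
\(m\in N\), a contradiction.
\end{proof}

\begin{lemma}\label{summands}
Suppose that \(\cF=\cG\oplus\cH\) and that no point of \(D\) lies in both
\(\Supp\cG\) and \(\Supp\cH\). Then \(\cG\) is a partial sum of the
\(\cF^{(i)}\).
\end{lemma}

\begin{proof}
The closed sets \(\Supp\cG\) and \(\Supp\cH\) cover \(S\). By hypothesis, each
irreducible component of \(S\) is contained in exactly one of them, and
adjacent components are contained in the same one. So each \(S_i\) is
contained in one of them.

If \(S_i\subseteq\Supp\cG\), the projection of \(\cF^{(i)}\) to \(\cH\) has
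image supported in \(\Supp\cG\cap\Supp\cH\). This image is zero by
\eqref{generic}, so \(\cF^{(i)}\subseteq\cG\). In the other case
\(\cF^{(i)}\subseteq\cH\), by symmetry. By Lemma~\ref{splitting}, \(\cG\) is
then the sum of those \(\cF^{(i)}\) that it contains.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{criterion} and~\ref{structure}]
Lemma~\ref{splitting} is the decomposition in Theorem~\ref{structure}(a). The
support of \(\cF^{(i)}\) is closed in \(S_i\) and contains the generic points
of \(S_i\) by \eqref{stalks}, so it equals \(S_i\). For \(x\in S_i\), a regular
sequence on \(\cF_x\) is regular on the summand \(\cF^{(i)}_x\), and
\(\dim\cF^{(i)}_x\le\dim\cF_x\). Hence \(\cF^{(i)}\) is \(S_2\). If
\(\cF=\bigoplus_i\cG_i\) with \(\Supp\cG_i\subseteq S_i\), then
\(\cG_i\subseteq\cF^{(i)}\) by definition, and equality holds because the
\(\cG_i\) generate \(\cF\).

Under the hypothesis of (b), Lemma~\ref{summands} applies to every
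decomposition \(\cF=\cG\oplus\cH\), so the direct summands of \(\cF\) are the
partial sums. A summand of \(\cF^{(i)}\) is a summand of \(\cF\), and hence is
\(0\) or \(\cF^{(i)}\). The indecomposable summands of \(\cF\) are thus
precisely the \(\cF^{(i)}\), which proves (b).

Finally, if \(\cF\) is indecomposable then \(r=1\) by (a). The converse in
Theorem~\ref{criterion} is the case \(r=1\) of (b).
\end{proof}

\begin{remark}
In \cite[Thm.~3.4, Remark~3.5]{xie}, equidimensionality serves to compare
codimension in \(S_i\) with codimension in \(S\), so that the criterion can be
applied to each summand separately. Lemma~\ref{summands} is applied to \(\cF\)
itself and measures codimension only in \(S\), so this comparison does not
arise.
\end{remark}

\subsection{Graded modules and canonical modules}
The proof of the structure theorem is complete, and we turn to its
consequences. For a graded module \(M\) and a homogeneous prime \(\fp\), let
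\(M_{(\fp)}\) be the graded module obtained by inverting the homogeneous
elements outside \(\fp\).

\begin{theorem}\label{graded}
Suppose that \(A\) is a Noetherian ring graded by a torsion-free abelian group
\(\Gamma\), and that \(M\ne0\) is a finitely generated graded \(S_2\)-module.
Let \(M=\bigoplus_{i=1}^rM^{(i)}\) be the decomposition of
Theorem~\ref{structure}\textup{(a)}.
\begin{enumerate}
\item[(a)] The \(M^{(i)}\) are graded submodules. In particular, \(r=1\) if
\(M\) is graded indecomposable.
\item[(b)] Assume that \(M_{(\fp)}\) is graded indecomposable for each
homogeneous prime \(\fp\) of codimension at most \(1\) in \(\Supp M\). Then the
\(M^{(i)}\) are graded indecomposable, and they are the only graded
indecomposable summands of \(M\). In particular, the decomposition into such
summands is unique, and \(M\) is graded indecomposable if \(r=1\).
\end{enumerate}
\end{theorem}

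\begin{proof}
For a prime \(\fp\), let \(\fp^*\subseteq\fp\) be the ideal generated by its
homogeneous elements. It is prime, as one sees by totally ordering the group
\(\Gamma\) and comparing leading terms. The annihilator of a finitely
generated graded module is homogeneous, so if its support contains \(\fp\),
it also contains \(\fp^*\).

(a) It follows that the minimal primes of \(\Supp M\) are homogeneous. Hence
\(S_i=V(\fa_i)\) for a homogeneous ideal \(\fa_i\), and
\(M^{(i)}=\bigcup_n(0:_M\fa_i^n)\) is graded.

(b) Let \(M=G\oplus H\) with \(G\) and \(H\) graded. If some \(\fp\in D\) lay
in both supports, so would \(\fp^*\in D\), and
\(M_{(\fp^*)}=G_{(\fp^*)}\oplus H_{(\fp^*)}\) would be a nontrivial graded
decomposition. So Lemma~\ref{summands} applies, and the graded summands of
\(M\) are exactly the partial sums of the \(M^{(i)}\). The assertions follow.
\end{proof}

Now let \(A\) be a \(d\)-dimensional local ring that is a quotient of a
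Gorenstein local ring \(R\). Write \(\Assh A\) for the set of primes \(\fp\)
with \(\dim A/\fp=d\), and \(Q(\fp)=\ker(A\to A_\fp)\) for the primary
component of zero at such a prime. Put
\[
J(A):=\bigcap_{\fp\in\Assh A}Q(\fp),\qquad\overline A:=A/J(A).
\]
After dividing \(R\) by a regular sequence, we may assume that \(\dim R=d\).
The canonical module of a finite \(A\)-module or finite \(A\)-algebra \(N\) of
dimension \(d\) is then \(K_N=\Hom_R(N,R)\). With \(\omega:=K_A\), adjunction
gives
\begin{equation}\label{adjunction}
K_N\cong\Hom_A(N,\omega).
\end{equation}
We use the following standard facts, which are also the starting point in
\cite{xie}; see \cite[(2.2)(d)--(f), (2.3), (2.7)]{hochster}.
\begin{enumerate}
\item[(K1)] The module \(\omega\) is \(S_2\), and its annihilator is \(J(A)\).
\item[(K2)] The ring \(B:=\End_A(\omega)\) is commutative, and it is finite and
\(S_2\) as an \(A\)-module. The natural map \(\overline A\to B\) is the
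\(S_2\)-ification of \(\overline A\). In particular, it is injective, and it
is bijective at the primes of height at most \(1\) of \(\overline A\).
\end{enumerate}

\begin{theorem}\label{canonical}
Let \(S_1,\dots,S_r\) be the connected components in codimension \(1\) of
\(\Spec\overline A\). Put
\[
J_i:=\bigcap_{\fp\in S_i\cap\Assh A}Q(\fp),\qquad A_i:=A/J_i,\qquad
\omega_i:=(0:_\omega J_i),\qquad B_i:=\End_A(\omega_i).
\]
\begin{enumerate}
\item[(a)] We have \(\Supp\omega_i=S_i\), and \(\omega=\bigoplus_i\omega_i\)
is the unique decomposition of \(\omega\) into indecomposable \(A\)-modules.
\item[(b)] We have \(\Supp_AB_i=S_i\), and \(B=\prod_iB_i\) is the unique
decomposition of \(B\) into indecomposable \(A\)-modules, and also into
connected rings.
\item[(c)] The ring \(A_i\) has canonical module \(\omega_i\) and
\(S_2\)-ification \(B_i\). The map \(\overline A\to B\) factors through
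\(\bigoplus_iA_i\). With \(C:=B/\overline A\) and \(C_i:=B_i/A_i\), the
sequence
\[
0\to\overline A\to\bigoplus_iA_i\to C\to\bigoplus_iC_i\to0
\]
is exact.
\item[(d)] The ring \(B_i\) has canonical module \(\omega_i\).
\item[(e)] The rings \(B_i\) are local when \(A\) is complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Both \(\omega\) and \(B\) are \(S_2\) with support \(S=\Spec\overline A\). For
\(\fp\in D\), both \(\omega_\fp\) and \(B_\fp\) have the local ring
\(\overline A_\fp\) as endomorphism ring, by (K2), and so are indecomposable.
Thus both parts of Theorem~\ref{structure} apply to \(\omega\) and to \(B\).

(a) It suffices to show that \(\omega_i=\omega^{(i)}\). Since \(V(J_i)=S_i\),
we have \(\omega_i\subseteq\omega^{(i)}\). At a prime \(\fp\in\Assh A\), we
have \((J_i)_\fp=0\) if \(\fp\in S_i\), and \(\omega^{(i)}_\fp=0\) otherwise.
So \(J_i\omega^{(i)}=0\) by \eqref{generic}, which is the other inclusion.

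(b) Endomorphisms of \(\omega\) preserve each \(\omega^{(i)}\), so
\(B=\prod_iB_i\). As \(B_i\) is supported in \(S_i\),
Theorem~\ref{structure}(a) gives \(B_i=B^{(i)}\), and the assertions about
modules follow. They imply those about rings, because a ring factor of \(B\)
is an \(A\)-module summand and hence a partial product of the \(B_i\).

(c) We have \(\dim A_i=d\) and \(J(A_i)=0\). By \eqref{adjunction},
\(K_{A_i}\cong\Hom_A(A_i,\omega)=\omega_i\). By (K2) for \(A_i\), the ring
\(B_i\) is its \(S_2\)-ification. Scalars act componentwise on
\(\bigoplus_i\omega_i\), so
\(\overline A\subseteq\bigoplus_iA_i\subseteq B\). These inclusions give the
exact sequence.

(d) The \(B\)-linear map \(\omega\to\Hom_A(B,\omega)\) that sends \(m\) to
\(\beta\mapsto\beta(m)\) has evaluation at \(1\) as a left inverse. Evaluation
at \(1\) is injective: a map that kills \(1\) factors through \(C\), so its
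image vanishes on \(D\) and is zero by \eqref{generic}. Hence
\(\omega\cong\Hom_A(B,\omega)\) as \(B\)-modules. Taking \(i\)-th factors gives
\(\omega_i\cong\Hom_A(B_i,\omega)\cong K_{B_i}\).

(e) A finite commutative algebra over a complete local ring is a product of
local rings \cite[Cor.~7.6]{eisenbud}, and \(B_i\) is connected.
\end{proof}

\subsection{A discussion of earlier proofs}\label{discussion}
The only earlier proof of the full structure theorem that we know is Xie's.
It rests on the extension property \cite[Lem.~3.1]{xie}. The proof given there
combines the formula for grade in terms of local depths, the vanishing of
\(H^0_I\) and \(H^1_I\), the exact sequence of the ideal transform, and
Deligne's description of sections over an open set. The extension property is
then used for both directions of the criterion, for the decomposition, and
again for uniqueness. Sections~\ref{setup} and~3.1 use none of these tools.
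By Theorem~\ref{structure}(a), the two constructions give the same summands.

The other standard route to a splitting is a Mayer--Vietoris sequence, for
local cohomology as in \cite[proof of (3.3)]{hochster} or for ideal transforms
as in \cite[Thm.~3.2]{schenzel}. On an affine scheme with \(r=2\),
Lemma~\ref{splitting} can be read off from such a sequence and the
cohomological characterization of depth, and we claim no novelty for its
statement. A related result of Marley and Vassilev \cite[Lem.~2.8]{marley} is
that a finitely generated indecomposable \(S_2\)-module over a catenary local
ring is equidimensional. Our proof of Lemma~\ref{splitting} needs neither the
sequence nor any theorem about depth.

The closest precedent is the elementary argument for (c)\(\Rightarrow\)(d) in
\cite[Thm.~3.6]{hochster}; see also \cite[Prop.~4.3]{cms}. It concerns a local
\(S_2\)-ring and two ideals with \(II'=0\). It chooses a regular sequence inside
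\(I+I'\), splits its terms along \(I\) and \(I'\), and concludes from the
locality of the ring. The cancellation at the end of our proof appears, for a
different purpose, in \cite[proof of (2.4)]{hochster}. We combine this
computation with the familiar device of passing to an associated point of a
quotient, here \(\cF/\bigoplus_i\cF^{(i)}\). At such a point any regular
sequence of length two in the maximal ideal will do, and the definition of
\(S_2\) supplies one. This handles an arbitrary sheaf and all \(r\) components
at once, with no construction of regular sequences in a prescribed ideal, no
induction and no gluing.

Finally, propagating a support along a chain of components is how Schenzel
proves indecomposability in \cite[Prop.~2.1]{schenzel}, and Xie argues
similarly in \cite[Thm.~3.2]{xie}. Lemma~\ref{summands} runs that argument
without assuming connectedness. It then determines every summand, so
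uniqueness needs no separate proof.

\end{document}
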